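\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
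\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathtt V}
\newcommand{\ee}{\mathrm e}
\newcommand{\ie}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oline}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Local nets on causal homogeneous spaces\\ and the Einstein universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
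\maketitle

\begin{abstract}
We determine which causal homogeneous spaces carry a net of real subspaces
that has the Reeh--Schlieder property, satisfies the Bisognano--Wichmann
condition for a wedge region, and is local at short distances. The connected
Lie group, the convex causal cones and the representation are arbitrary.
If the modular flows generate a transitive group and the dimension is at least
$3$, then, up to coverings, such a net exists if and only if the space is an
open orbit in the Einstein universe, the modular flow is conjugate to a Lorentz
boost, and the causal structure is compatible with the light cones.
We list the Lie algebras that occur. For simple groups, only de Sitter space,
anti-de Sitter space and the Einstein universe remain. Without transitivity,
the same geometry is forced on the orbits of the group generated by the
modular flows.
\end{abstract}

\setcounter{tocdepth}{1}
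\tableofcontents

\section*{Introduction}

In Algebraic Quantum Field Theory (AQFT), applying the hermitian elements of
the local algebras to the vacuum vector produces a family of closed real
subspaces $\sH(\cO)$ of a complex Hilbert space $\cH$, indexed by open regions
$\cO$. Such {\it nets of real subspaces} retain the modular theory of the
algebras, and they make sense on any homogeneous space $M$ of a connected Lie
group $G$. A closed real subspace $\sV\subseteq\cH$ is {\it cyclic} if
$\oline{\sV+\ie\sV}=\cH$, and {\it standard} if also
$\sV\cap\ie\sV=\{0\}$. Its {\it symplectic complement} is
$\sV'=\{\eta\colon \Im\la\eta,\sV\ra=\{0\}\}$.

Let $h\in\g$ be an {\it Euler element}, so that $\ad h\neq0$ and
$\g=\g_1\oplus\g_0\oplus\g_{-1}$ for its eigenspaces. Suppose that
$\ee^{\pi\ie\ad h}$ integrates to an involution $\tau_h$ of $G$, and let
$(U,\cH)$ be an antiunitary representation of
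$G_{\tau_h}=G\rtimes\{1,\tau_h\}$. This data determines the standard subspace
\[ \sV:=\Fix(J\Delta^{1/2}),\qquad J:=U(\tau_h),\qquad
   \Delta:=\ee^{2\pi\ie\,\partial U(h)}. \]
The usual axioms for a net on $M$, relative to an open subset $W\subseteq M$,
are:
\begin{itemize}
\item[(Iso)] $\sH(\cO_1)\subseteq\sH(\cO_2)$ whenever $\cO_1\subseteq\cO_2$.
\item[(Cov)] $\sH(g.\cO)=U(g)\sH(\cO)$ for all $g\in G$.
\item[(RS)] Every non-empty open $\cO$ has a cyclic subspace $\sH(\cO)$
(Reeh--Schlieder).
\item[(BW)] $\sH(W)=\sV$ (Bisognano--Wichmann).
\end{itemize}
Morinelli and Neeb showed that these axioms single out Euler elements as
modular generators \cite{MN24}. The natural spaces $M$ are those with a
{\it causal structure}, an invariant field of pointed generating closed convex
cones $C_m\subseteq T_m(M)$. The natural sets $W$ are the {\it wedge regions},
the connected components of the set where the flow of $h$ is timelike and
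future directed (see \cite{Ne25}).

The four axioms can be satisfied far beyond Lorentzian geometry. Nets have been
constructed on Lie groups and Jordan spacetimes \cite{NO21}, on non-compactly
causal symmetric spaces \cite{FNO25}, and, by Belti\c t\u a and Neeb, from
crown domains of general Lie groups \cite{BN25}. However, none of the axioms
says that any observables commute. Locality is the last of the open problems in
\cite[\S 6]{BN25}, where it is asked in particular for which groups that are
neither solvable nor semisimple it can hold. The work
\cite{MN21,MNO26} treats (twisted) locality for complementary wedges.
We study the other basic form of locality, Einstein causality, in a weak
infinitesimal version:
\begin{itemize}
\item[(Loc)] If $m_j\to m$ from a direction outside $C_m\cup-C_m$, then, for
large $j$, the points $m_j$ and $m$ have neighborhoods $\cO_j,\widetilde\cO_j$
with $\sH(\cO_j)\subseteq\sH(\widetilde\cO_j)'$.
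\end{itemize}
A {\it local net} is a net with all five properties for a wedge region $W$,
and with $\partial U(h)\neq0$.

Our main result determines the spaces that carry local nets. Let
$N\trianglelefteq G$ be the subgroup generated by the conjugates of
$\exp(\R h)$, and let $d$ be the dimension of its orbits in $M$. For simple
groups and for the Poincar\'e group we have $N=G$.
Theorems~\ref{thm:main} and~\ref{thm:exist} give the following.
\begin{quote}
{\it Suppose that $G$ and $M$ are simply connected, $N$ acts transitively and
$d\geq3$. Then $M$ carries a local net if and only if there is a local
diffeomorphism from $M$ to the Einstein universe, equivariant for a homomorphism
$\rho\colon\g\to\so_{2,d}(\R)$, such that $\rho(h)$ is a boost, the light cones
pull back into the cones $C_m$, and the flow of $h$ on $W$ is timelike for the
light cones.}
\end{quote}
Thus a Lorentzian metric and its conformal flatness are consequences of the
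axioms. No spectrum condition is assumed, and the result applies equally to
nets of von Neumann algebras, interacting or not (Corollary~\ref{cor:vn}).
For each $d\geq4$ there are eleven types for the Lie algebra of $N$, and for
$d=3$ there is one more (Theorem~\ref{thm:list}). For simple groups, only
de Sitter space, anti-de Sitter space and the Einstein universe carry local
nets, which excludes all other causal symmetric spaces and causal flag
manifolds of dimension at least $3$. The list also shows which mixed groups
occur, and it contains solvable ones. If $N$ is not transitive, we prove that
the condition is necessary on the $N$-orbits, but we obtain no converse.
We do not treat $d\leq2$, where the cones in the orbits are automatically
half-lines or Lorentz cones.

The proof builds on several known ideas. We use (BW) to bound the analytic wave
front sets of two-point functions, and then apply Holmgren's theorem. This is the
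mechanism of the timelike tube theorem \cite{Bo61,Ar63} in the microlocal form of
Strohmaier and Witten \cite{SW23} (see also \cite{SVW02}). On Lorentzian
spacetimes, restrictions on geometric modular flows and their horizons appear
in \cite{KW91,So24}. Our key step shows that the tangent cone of the support of
the commutator is invariant under certain boosts. It localizes an argument
from the Jost--Lehmann--Dyson theory, by which locality and positive energy give
Lorentz invariant spectra (\cite{BB85,BE02}; cf.\ \cite{Bo92}). In that work the
Minkowski cone is given. Here the boosts are used to construct it.
For the existence part we pull back the free massless field, relying on
\cite{HL82,BGL93}.

The {\bf paper is organized} as follows. Section~\ref{sec:1} contains the
setting and the two main theorems. In Section~\ref{sec:2} we derive the
analytic consequences of the axioms. The necessity part is proved in
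Sections~\ref{sec:3} and~\ref{sec:4}, the latter dealing with one exceptional
$3$-dimensional space. Section~\ref{sec:5} is devoted to existence and
classification, and Section~\ref{sec:6} to open problems. The microlocal tools
are collected in Appendix~\ref{app:a}.

\medskip\noindent{\bf Notation:}
\begin{itemize}
\item Scalar products are linear in the second argument, $\partial U(x)$ is the
skew-adjoint generator of $U(\exp\R x)$, and
$\cS_\pi=\{z\in\C\colon0<\Im z<\pi\}$.
\item For $g\in G$ and $x\in\g$ we put $x^g:=\Ad(g)^{-1}x$.
\item For a convex cone $P$ we write $P^\circ$ for its interior, $P^\star$ for
its dual cone, and $\pm P:=P\cup-P$. A {\it Lorentz cone} is the closed forward
cone of a quadratic form of signature $(1,d-1)$.
\item $v\otimes\mu$ is the linear map $x\mapsto\mu(x)v$.
\end{itemize}

\section{Causal homogeneous spaces and local nets}
\label{sec:1}

\subsection{The setting}

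We fix the following data:
\begin{itemize}
\item A connected Lie group $G$ acts transitively on $M$. The vector fields
$X_x(m):=\frac{d}{dt}\big|_{t=0}\exp(tx).m$ are non-zero for $0\neq x\in\g$.
\item $(C_m)_{m\in M}$ is a $G$-invariant field of pointed generating closed
convex cones.
\item $h\in\g$ is an Euler element for which $\tau_h$ exists on $G$.
\item $W$ is a connected component of $\{m\in M\colon X_h(m)\in C_m^\circ\}$.
\end{itemize}
The ideal generated by $h$ is
\[ \fn=\g_1\oplus\fn_0\oplus\g_{-1},\qquad \fn_0:=\R h+[\g_1,\g_{-1}]. \]
We write $N$ for the corresponding integral subgroup, with its own Lie group
structure. Since $N$ is normal, all its orbits have the same dimension $d$.

\begin{defn}
Given a net $\sH$, we say that $m,m'\in M$ {\it commute} if they have open
neighborhoods $\cO,\widetilde\cO$ with $\sH(\cO)\subseteq\sH(\widetilde\cO)'$.
The precise meaning of (Loc) is this: if $\eps_j\downarrow0$ and, in a chart,
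$(m_j-m)/\eps_j$ converges to a vector outside $\pm C_m$, then $m_j$ commutes
with $m$ for all large $j$.
\end{defn}

\begin{rem}
Choose a chart around $m$ in which all cones lie in one pointed closed convex
cone. A causal curve in this chart with end points within distance $\eps$ of
$m$ stays within distance $O(\eps)$ of $m$, so its chord has a direction close
to $C_m$. Hence (Loc) holds as soon as the subspaces of regions that cannot be
joined by a causal curve inside this chart are symplectically orthogonal.
In contrast to a global condition, (Loc) is also meaningful when $M$ has closed
causal curves.
\end{rem}

We shall often use the following consequences of the fact that a pointed
generating closed convex cone $P$ contains no affine line.
\begin{itemize}
\item[(P1)] Every affine line in $\pm P$ passes through $0$, and every linear
subspace in $\pm P$ has dimension at most $1$.
\item[(P2)] If $R^2=0$ and $\ee^{\R R}P=P$, then $R=0$.
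\end{itemize}

\subsection{Spaces of Einstein type}

Let $d\geq3$. The {\it Einstein universe} $\Ein^d$ is the space of isotropic
lines in $\R^{2,d}$. It is the conformal compactification of Minkowski space
$\R^{1,d-1}$, and we write $\widetilde{\Ein}{}^d$ for its simply connected
covering. We call an element of $\so_{2,d}(\R)$ a {\it boost} if it is
diagonalizable on $\R^{2,d}$ with eigenvalues $1,-1,0,\ldots,0$. The boosts
form one adjoint orbit. It contains the Lorentz boosts, the generator of the
dilations of $\R^{1,d-1}$, and its negative.

Suppose that a $d$-dimensional homogeneous space $M$ of $G$ carries an
invariant field of Lorentz cones $K_m$ which is {\it conformally flat}, i.e.,
constant in some chart. By Liouville's theorem, the vector fields $X_x$ then
define a homomorphism $\rho\colon\g\to\so_{2,d}(\R)$. If $G$ and $M$ are simply
connected, the chart extends to a $\rho$-equivariant local diffeomorphism
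\begin{equation}\label{eq:dev}
\delta\colon M\to\widetilde{\Ein}{}^d
\end{equation}
that maps the cones $K_m$ to the forward light cones.

\begin{defn}
The triple $(M,C,W)$ is {\it of Einstein type} if $M$ carries an invariant field
of Lorentz cones $K_m\subseteq C_m$ such that:
\begin{itemize}
\item[(E1)] $K$ is conformally flat.
\item[(E2)] $\rho(h)$ is a boost.
\item[(E3)] $X_h(m)\in K_m^\circ$ for all $m\in W$.
\end{itemize}
\end{defn}

Enlarging the cones weakens (Loc). This is why the definition asks for
$K_m\subseteq C_m$ and not for equality.

\begin{thm}[Locality Theorem]\label{thm:main}
Suppose that $d\geq3$ and that $M$ carries a local net. Then there is a point
$m_0\in W$ such that the $N$-space $M_0:=N.m_0$, with the cones
$C_m\cap T_m(M_0)$ and the component of $m_0$ in $W\cap M_0$, is of Einstein
type. If $N$ is transitive, then $(M,C,W)$ is of Einstein type as a $G$-space.
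\end{thm}

\begin{thm}[Existence Theorem]\label{thm:exist}
If $G$ and $M$ are simply connected, $\dim M\geq3$ and $(M,C,W)$ is of Einstein
type, then $M$ carries a local net.
\end{thm}

\section{From modular flows to the support of the commutator}
\label{sec:2}

In Sections~\ref{sec:2}--\ref{sec:4} we assume that $d\geq3$ and that $\sH$ is
a local net on $M$. Conormals of closed sets, and the approximation of closed
sets, are defined in Appendix~\ref{app:a}.

\subsection{Thermal elements}

Fix $m_0\in W$ with stabilizer $H$, and put
\[ \pi(x):=X_x(m_0),\qquad T:=\pi(\fn)=T_{m_0}(M_0),\qquad C:=C_{m_0}\cap T. \]
As $\pi(h)\in C_{m_0}^\circ$, the cone $C$ is generating in $T$, with interior
$C_{m_0}^\circ\cap T$. We regard $T^*$ as a subspace of $\fn^*$ by means of
$\pi$. We have $X_x(g.m_0)=g.\pi(x^g)$ and
\begin{equation}\label{eq:line}
h^{\exp(rx)g}=h^g\pm r\,x^g\qquad\mbox{for }x\in\g_{\pm1},\ r\in\R,\ g\in G.
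\end{equation}
Let $W^N$ be the connected component of $e$ in
$\{n\in N\colon\pi(h^n)\in C^\circ\}$. Then $W^N.m_0$ is the component of $m_0$
in $W\cap M_0$, and $\exp(\fn_0)W^N=W^N$. We identify covectors on $N$ with
elements of $\fn^*$ by left translation. The value at $n$ of the right
invariant vector field of $x\in\fn$ then corresponds to $x^n$.

\begin{lem}\label{lem:span}
Let $\cV\subseteq N$ be open and non-empty.
\begin{itemize}
\item[\rm(a)] The elements $h^n$, $n\in\cV$, span $\fn$.
\item[\rm(b)] If $0\neq\mu\in\fn^*$ and $\mu(h^n)\geq0$ for all $n\in\cV$, then
$\mu(h^n)>0$ for all $n\in\cV$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By analyticity, their span is that of $\Ad(N)h$. This is an ideal of $\fn$
containing $h$, hence $\g_{\pm1}$ and $[\g_1,\g_{-1}]$.

(b) If $\mu(h^n)=0$ with $n\in\cV$, then \eqref{eq:line} gives $\mu(x^n)=0$, and
thus $\mu(h^{\exp(x)n})=0$, for all $x\in\g_1\cup\g_{-1}$. Applying this twice,
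we see that $n'\mapsto\mu(h^{n'})$ vanishes on
$\exp(\fn_0)\exp(\g_{-1})\exp(x)n$ for all small $x\in\g_1$. These points fill a
neighborhood of $n$, which contradicts (a).
\end{proof}

\begin{defn}
We call $k\in\fn$ {\it thermal} if $m_0$ has an open neighborhood $\cO$ such
that, for all $\xi\in\sH(\cO)$, the map $t\mapsto U(\exp tk)\xi$ extends to a
continuous map $\oline{\cS_\pi}\to\cH$, holomorphic on $\cS_\pi$. We write $\cT$
for the set of thermal elements, $\Lambda\subseteq T$ for the closure of
$\R_+\pi(\cT)$, and $\Gamma$ for the closed convex hull of $\Lambda$.
\end{defn}

By (Cov), the sets $\cT$, $\Lambda$ and $\Gamma$ are $H$-invariant. Put
\begin{align*}
\widehat W&:=\{n\in N\colon U(n)\sH(\cO)\subseteq\sV
  \mbox{ for some open neighborhood $\cO$ of $m_0$}\},\\
S&:=\{n\in N\colon n.m_0\mbox{ does not commute with }m_0\}.
\end{align*}
From (BW) we get $W^N\subseteq\widehat W$. Since
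$\sV\subseteq\mathcal D(\ee^{\pi\ie\,\partial U(h)})$, we have $h^n\in\cT$ for
$n\in\widehat W$. Therefore $\Gamma$ is generating by Lemma~\ref{lem:span}(a),
and $\Gamma^\star$ is pointed.

The sets $S$ and $N\setminus\widehat W$ have a common description. Let
$(\cO_j)$ be a decreasing basis of open neighborhoods of $m_0$. Put either
$\sF_j:=\sH(\cO_j)$ for all $j$, or $\sF_j:=\sV'$ for all $j$, and consider the
decreasing sequence of sets of functions
\[ \cF_j:=\{n\mapsto\Im\la\eta,U(n)\xi\ra\colon
   \eta\in\sF_j,\ \xi\in\sH(\cO_j)\}. \]
Let $A$ be the set of all $n$ such that every $\cF_j$ contains a function $f_j$
with $f_j(n)\neq0$. Then $A=S$ in the first case and $A=N\setminus\widehat W$ in
the second. In both cases $A(N\cap H)=A$. If $n\notin A$, then
$\sH(n.\cO_i)\subseteq\sF_i'$ for some $i$, and $n'.\cO_j\subseteq n.\cO_i$ for
large $j$ and all $n'$ near $n$. Hence $A$ is closed, and
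\begin{equation}\label{eq:vanish}
\mbox{on any compact subset of $N\setminus A$, all $f\in\cF_j$ vanish if $j$ is
large.}
\end{equation}
In particular, for $n\in A$ and $f_j$ as above, the sets $\supp f_j$
approximate $A$ at $n$.

\begin{prop}\label{prop:conormal}
All conormals of $S$ and of $N\setminus\widehat W$ lie in $\pm\Gamma^\star$.
\end{prop}

\begin{proof}
Let $\mu$ be a conormal of $A$ at $n$. By Lemma~\ref{lem:a1}(a),(c), it is a
limit of covectors $\mu_j\in\WF_A(f_j)$, where $f_j=\Im\Phi_j$ and
$\Phi_j(n)=\la\eta_j,U(n)\xi_j\ra$ with $\xi_j\in\sH(\cO_j)$. Passing to a
subsequence, we find a sign $\sigma$ with $\sigma\mu_j\in\WF_A(\Phi_j)$ for all
$j$.

Let $0\neq k\in\cT$. Around any $n'\in N$ we have the analytic chart
$(t,y)\mapsto n'\exp(y)\exp(tk)$, where $y$ varies in a complement of $\R k$.
For large $j$, the function $\Phi_j$ extends holomorphically in $t$ to
$\cS_\pi$. Lemma~\ref{lem:a2} yields $\sigma\mu_j(k)\geq0$, so that
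$\sigma\mu(k)\geq0$. Finally $\mu\in T^*$, because $A(N\cap H)=A$.
\end{proof}

\subsection{The commutator cone}

Let $\theta$ be a diffeomorphism from a $0$-neighborhood in $T$ onto a
neighborhood of $m_0$ in $M_0$, with $\theta(0)=m_0$ and $d\theta(0)=\mathrm{id}$.
The {\it commutator cone}
\[ Z:=\{x\in T\colon\mbox{there are $\eps_j\downarrow0$ and $x_j\to x$ with }
   \theta(\eps_jx_j)\in S.m_0\} \]
is the tangent cone of $S.m_0$ at $m_0$. It does not depend on $\theta$.

\begin{lem}\label{lem:Z}
The following assertions hold:
\begin{itemize}
\item[\rm(a)] $Z$ is a closed $H$-invariant cone with
$0\in Z=-Z\subseteq\pm C$.
\item[\rm(b)] All conormals of $Z$ lie in $\pm\Gamma^\star$.
\item[\rm(c)] Every affine line with direction in $\Gamma^\circ$ meets $Z$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $e\notin S$. Then $\sH(\cO)\subseteq\sH(\cO)'$ for some
non-empty open $\cO\subseteq W$. The scalar product is real on the cyclic
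subspace $\sH(\cO)$, so that $\cH=\sH(\cO)\oplus\ie\sH(\cO)$. As
$\sH(\cO)\subseteq\sV$ and $\sV\cap\ie\sV=\{0\}$, we get $\sV=\sH(\cO)$. Then
$J\Delta^{1/2}$ is isometric, so $\Delta=1$, contradicting
$\partial U(h)\neq0$. Thus $0\in Z$. The $H$-invariance follows from (Cov), the
symmetry from $S=S^{-1}$, and $Z\subseteq\pm C$ from (Loc).

(b) Let $x\in Z$, with $\eps_j$ as in the definition. The sets
$\{x'\colon\theta(\eps_jx')\in S.m_0\}$ approximate $Z$ at $x$. Their conormals
near $x$ lift to conormals of $S$ at points tending to $e$. Now apply
Lemma~\ref{lem:a1}(c) and Proposition~\ref{prop:conormal}.

(c) Let $e_0\in\Gamma^\circ$ be non-zero. Choose a euclidean norm with $|e_0|=1$
and write $x=x_0e_0+x_\perp$. There is $c>0$ with $|\mu(e_0)|\geq c|\mu|$ for
$\mu\in\pm\Gamma^\star$. Suppose that $w+\R e_0$ misses $Z$, where $w\perp e_0$.
The proper function
\[ \phi(x):=|x_\perp-w|+\tfrac c2\sqrt{1+x_0^2} \]
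has a minimum on $Z$, at a point with $x_\perp\neq w$. There $\mu:=-d\phi$ is a
conormal with $|\mu|\geq1$ and $|\mu(e_0)|\leq c/2$. This contradicts (b).
\end{proof}

\begin{prop}\label{prop:causal}
We have $\Gamma\subseteq C$, and $\pi(h^n)\in\Gamma^\circ$ for
$n\in\widehat W$. In particular, $\partial W^N\cap\widehat W=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $e_0\in\Gamma^\circ$ is not in $\pm C$. Then $(C^\star)^\circ$
contains functionals of both signs on $e_0$, hence one, say $\ell$, with
$\ell(e_0)=0$. As $d\geq3$, there is $w\in\ker\ell\setminus\R e_0$. The line
$w+\R e_0$ misses $\pm C$, contradicting Lemma~\ref{lem:Z}. So the connected open
set $\Gamma^\circ$ lies in $\pm C$ and does not contain $0$. Since
$\pi(h)\in\Gamma\cap C^\circ$, it follows that $\Gamma\subseteq C$.

The second assertion is Lemma~\ref{lem:span}(b) for $\cV=\widehat W$ and
$\mu\in\Gamma^\star$. The third follows because $\pi(h^n)\notin C^\circ$ for
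$n\in\partial W^N$.
\end{proof}

\subsection{The boundary of the wedge region}

\begin{prop}\label{prop:horizon}
Let $\mu$ be a conormal of $N\setminus W^N$ at $n$. Then
$\mu\in\pm\Gamma^\star$, and $\mu$ vanishes on $(\fn_0+\g_{-1})^n$ or on
$(\fn_0+\g_1)^n$.
\end{prop}

\begin{proof}
We have $n\in\partial W^N$, so that $n$ lies in the subset
$N\setminus\widehat W$ of $N\setminus W^N$. Thus $\mu$ is also a conormal of
this subset, and $\sigma\mu\in\Gamma^\star$ for a sign $\sigma$. From
$\exp(\fn_0)W^N=W^N$ we get $\mu(\fn_0^n)=\{0\}$, in particular $\mu(h^n)=0$.

Suppose that $x\in\g_{\pm1}$ satisfies $\mu(x^n)=1$. Then $\exp(rx)n\in W^N$ for
small $r>0$, and \eqref{eq:line} gives
$0\leq\sigma\mu(h^{\exp(rx)n})=\pm\sigma r$. This cannot happen for both signs.
\end{proof}

\subsection{Invariance under boosts}

\begin{defn}
A {\it frame} is a quadruple $(u,v,s,t)$ with $u,v\in\Lambda$ and
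$s,t\in C^\star$, such that $s(u)=t(v)=1$ and $s(v)=t(u)=0$. We associate to it
\[ T_0:=\ker s\cap\ker t,\qquad B:=u\otimes s-v\otimes t,\qquad
   Z_+:=Z\cap\{s>0,\ t>0\}. \]
\end{defn}

Every $x\in T$ can be written as $x=su+tv+y$ with $y\in T_0$, and then
$\ee^{rB}x=\ee^rsu+\ee^{-r}tv+y$. Note that $Z_+\subseteq C$, and that
$\{st<0\}$ is disjoint from $\pm C$.

\begin{prop}\label{prop:boost}
For every frame, $Z_+$ is non-empty and invariant under $\ee^{\R B}$.
\end{prop}

\begin{proof}
Suppose that $Z_+=\emptyset$. Then $Z\subseteq\{st=0\}$ by
Lemma~\ref{lem:Z}(a), and $Z\not\subseteq T_0$ by Lemma~\ref{lem:Z}(c).
Say $x\in Z$ has $s(x)\neq0$. On the open set $\{s\neq0\}$, the function $t$
vanishes on $Z$. Any conormal $\mu$ of $Z$ in this set therefore satisfies
$\mu+\R t\subseteq\pm\Gamma^\star$, so that $\mu\in\R t$ by (P1).
Lemma~\ref{lem:a1}(b) now gives $x+T_0\subseteq Z\subseteq\pm C$. As
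$T_0\neq\{0\}$ and $x\notin T_0$, this contradicts (P1).

For the invariance, it suffices by Lemma~\ref{lem:a1}(b) to show that
$\mu(Bx)=0$ for each conormal $\mu$ of $Z$ at a point $x\in Z_+$. Fix
$L\geq10$. Choose $k_1,k_2\in\R_+\cT$ with $u':=\pi(k_1)$ close to $u$ and
$v':=\pi(k_2)$ close to $v$, and use the coordinates $s'u'+t'v'+y$, $y\in T_0$,
on $T$. If the approximation is good enough, the coordinates
$(s_0,t_0,y_0)$ of $x$ satisfy $s_0,t_0>0$, and the compact set
\[ \{s'u'+t'v'+y_0\colon s't'<0,\ \
   |s'|/s_0,\ |t'|/t_0\in[\ee^{-L},\ee^L]\} \]
lies in $\{st<0\}$. Let $Q\subseteq\{st<0\}$ be a compact neighborhood of it.
With a linear lift $y\mapsto\widetilde y$ from $T_0$ to $\fn$, put
\[ \Theta(s',t',y):=\exp(s'k_1)\exp(\widetilde y)\exp(t'k_2)\in N. \]
Then $\theta:=\Theta(\cdot).m_0$ can be used in the definition of $Z$. Since
$Q\cap Z=\emptyset$, we have $\Theta(\eps Q)\cap S=\emptyset$ for all small
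$\eps>0$.

By Lemma~\ref{lem:a1}(c), $\mu$ is a limit of conormals of the sets
$Z_\eps:=\{x'\colon\Theta(\eps x')\in S\}$, at points $x_\eps\to x$, along a
sequence $\eps\to0$. Fix such an $\eps$, and choose
$\eta_j,\xi_j\in\sH(\cO_j)$ such that the function
\[ \Phi_j(s',t',y):=\big\la U(\exp(-\eps\oline{s'}k_1))\eta_j,\
   U(\exp\eps\widetilde y)\,U(\exp\eps t'k_2)\xi_j\big\ra \]
is not real at $x_\eps$. For real arguments,
$\Phi_j=\la\eta_j,U(\Theta(\eps\,\cdot))\xi_j\ra$. By \eqref{eq:vanish}, the
supports of the functions $\Im\Phi_j$ approximate $Z_\eps$ at $x_\eps$, and
$\Phi_j$ is real on $Q$ for large $j$. For large $j$, the function $\Phi_j$ is
also holomorphic in $s'$ and in $t'$, and continuous up to the boundary, on
upper half discs whose radius is of the order $1/\eps$.

Hence Lemma~\ref{lem:a3} applies to $\Phi_j$ at all points of a neighborhood of
$x$ that does not depend on $\eps$ and $j$. We use Lemma~\ref{lem:a1}(a),(c) to
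let first $j\to\infty$ and then $\eps\to0$, and obtain
\[ |s_0\mu(u')-t_0\mu(v')|\leq\frac{2\pi}{L}
   \big(|s_0\mu(u')|+|t_0\mu(v')|\big). \]
Letting $u'\to u$, $v'\to v$, and finally $L\to\infty$, we get $\mu(Bx)=0$.
\end{proof}

\begin{rem}
The same proofs work for the fermionic version of (Loc), with
$\sH(\cO_j)\subseteq\ie\sH(\widetilde\cO_j)'$. One takes
$\sF_j=\ie\sH(\cO_j)$ in the description of $S$, and $e\in S$ is then obvious.
So Theorem~\ref{thm:main} also holds in this case.
\end{rem}

\section{The Lorentz cone and conformal flatness}
\label{sec:3}

In this section we prove Theorem~\ref{thm:main} under the assumption
\begin{itemize}
\item[(S)] There are $m\in W$ and $x\in\g_1\cup\g_{-1}$ with
$X_x(m)\notin\pm C_m$.
\end{itemize}
We take this point as $m_0$ and assume that $x\in\g_1$. For $x\in\g_{-1}$, one
exchanges the roles of $\g_1$ and $\g_{-1}$ and replaces $\exp(rx)$ by
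$\exp(-rx)$.

\subsection{Construction of the Lorentz cone}

The set $\cU:=\{n\in W^N\colon\pi(x^n)\notin\pm C\}$ is an open neighborhood
of $e$. For $n\in\cU$, the set of all $r$ with $\pi(h^n+rx^n)\in C$ is a compact
interval $[r_-(n),r_+(n)]$. It has $0$ in its interior and depends continuously
on $n$. By \eqref{eq:line}, $\exp(rx)n\in W^N$ if and only if
$r_-(n)<r<r_+(n)$. Therefore the linearly independent vectors
\[ u(n):=\pi(h^n+r_+(n)x^n),\qquad v(n):=\pi(h^n+r_-(n)x^n) \]
lie in $\Lambda\cap\partial C$, their sum lies in $C^\circ$, and $\pi(h^n)$ lies
on the open segment between them. By Lemma~\ref{lem:span}(a),
\begin{equation}\label{eq:uvspan}
\mbox{the vectors $u(n),v(n)$, with $n$ in any $e$-neighborhood in $\cU$,
span $T$.}
\end{equation}

We call a frame {\it proper} if $u+v\in C^\circ$. Any two vectors
$u,v\in\Lambda\cap\partial C$ with $u+v\in C^\circ$ belong to a proper frame.
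Indeed, a non-zero element of $C^\star$ vanishing on one of them is positive on
the other.

\begin{prop}\label{prop:lorentz}
The closed convex hull $K$ of $Z_+$ is the same for all proper frames. It is an
$H$-invariant Lorentz cone in $C$, and it contains the vectors $u,v$ of every
proper frame.
\end{prop}

\begin{proof}
Let $(u,v,s,t)$ and $(u',v',s',t')$ be proper frames and $z\in Z_+'$. By
Proposition~\ref{prop:boost}, the curve
$z(r)=\ee^rs'(z)u'+\ee^{-r}t'(z)v'+y'$ lies in $Z\cap C$. As $s$ and $t$ are
positive on $u'+v'$, the non-negative analytic functions $s(z(r))$ and
$t(z(r))$ have only isolated zeros. Hence $z\in\oline{Z_+}$. By symmetry, $K$
does not depend on the frame. It is therefore invariant under $H$ and under the
boosts of all proper frames. Letting $r\to\pm\infty$ in $\ee^{-|r|}z(r)$ shows
that $u',v'\in K$.

Now fix a proper frame with $u=u(e)$ and $v=v(e)$, and put
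\[ \phi(y):=\inf\{a\colon au+v+y\in K\}\in[0,\infty],\qquad y\in T_0. \]
Invariance under $\ee^{\R B}$ shows that a point with $s,t>0$ lies in $K$ if and
only if $st\geq\phi(y)$. These points are dense in $K$, since $u+v\in K$. Hence
$K$ is invariant under the linear map $\kappa$ that exchanges $u$ and $v$ and
fixes $T_0$.

Let $\aut(K)$ be the Lie algebra of the linear automorphism group of $K$. For
$n$ near $e$ we have $u+v(n)\in C^\circ$, so that there is a proper frame
$(u,v',s',t)$ with $v'\in\R_+v(n)$. Write $v'=cu+v+y$ and $s'=s-\beta+c't$,
where $y\in T_0$ and $\beta(u)=\beta(v)=0$. Then
\[ B-B'=(u\otimes\beta+y\otimes t)+(c-c')\,u\otimes t\in\aut(K). \]
The two summands belong to the eigenvalues $1$ and $2$ of $\ad B$. So the first
one lies in $\aut(K)$. Thus the $T_0$-component of $v(n)$ belongs to the subspace
\[ T_1:=\{y\in T_0\colon u\otimes\beta+y\otimes t\in\aut(K)
   \mbox{ for some $\beta$ vanishing on $u$ and $v$}\}. \]
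The same argument for the pair $(u(n),v)$, followed by conjugation with
$\kappa$, puts the $T_0$-component of $u(n)$ into $T_1$. By \eqref{eq:uvspan},
$T_1=T_0$.

We may therefore choose $\beta_y$, linearly in $y\in T_0$, such that
$R_y:=u\otimes\beta_y+y\otimes t\in\aut(K)$. The map $\ee^{R_y}$ fixes $u$ and
sends $v$ to $v+y+\frac12\beta_y(y)u$. As $\phi(0)=0$, it follows that
$\phi(y)=\frac12\beta_y(y)$ is a quadratic form. It is non-negative, and
$\phi(y)=0$ implies $v+\R y\subseteq K$, so that $y=0$. Hence $K$ is the forward
cone of the Lorentzian form $q:=st-\phi$.
\end{proof}

For $n\in\cU$, the vectors $u(n)$ and $v(n)$ lie in
$K\cap\partial C\subseteq\partial K$. They are linearly independent, so that
\begin{equation}\label{eq:timelike}
\pi(h^n)\in K^\circ\qquad\mbox{for }n\in\cU.
\end{equation}

\subsection{An open orbit of translations and dilations}

\begin{prop}\label{prop:open}
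$T=\pi(\R h+\g_1)$.
\end{prop}

\begin{proof}
Put $p(n):=q(\pi(h^n))$. For $n\in\cU$, the quadratic polynomial
$r\mapsto p(\exp(rx)n)$ is positive at $0$ and has the simple zeros
$r_\pm(n)$. Near $n_+:=\exp(r_+(e)x)$, the set $W^N$ therefore coincides with
$\{p>0\}$, and $\cZ:=\{p=0\}$ is a smooth hypersurface transversal to the right
invariant vector field of $x$. At each $n\in\cZ$, the differential $dp$ is a
conormal of $N\setminus W^N$ that does not vanish on $x^n$. By
Proposition~\ref{prop:horizon}, it vanishes on $(\fn_0+\g_{-1})^n$. Thus $\cZ$
is locally invariant under left multiplication with $\exp(\fn_0)$ and
$\exp(\g_{-1})$.

For $y\in\g_{-1}$ and $n\in\cZ$ we obtain $q(\pi(h^n)-r\pi(y^n))=0$ for small
$r$. A Lorentzian form has no isotropic plane, and $\pi(h^n)\neq0$, so that
$\pi(y^n)\in\R\pi(h^n)$. The line $\R\pi(h^n)$, $n\in\cZ$, is therefore
unchanged by these left multiplications.

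Every $n\in\cZ$ close to $n_+$ is of the form $\exp(y)\exp(z)n'$ with
$n'=\exp(x')n_+$ and small elements $y\in\g_{-1}$, $z\in\fn_0$, $x'\in\g_1$.
Then $n'\in\cZ$, and
\[ \pi(h^n)\in\R\pi(h^{n'})=\R\pi(h+r_+(e)x+x')\subseteq\pi(\R h+\g_1). \]
This shows that $u(n)\in\pi(\R h+\g_1)$ for all $n$ near $e$. The same argument
at $\exp(r_-(e)x)$ applies to $v(n)$. Now use \eqref{eq:uvspan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under the assumption {\rm(S)}]
The $H$-invariant cone $K$ defines an $N$-invariant field of Lorentz cones on
$M_0$, which is $G$-invariant if $M_0=M$.

By Proposition~\ref{prop:open}, there is a subspace $\fb\subseteq\g_1$ such that
$\pi\colon\fb\oplus\R h\to T$ is bijective. As $\fb$ is abelian and $\ad h$ is
the identity on it, the local diffeomorphism
\[ \fb\times(0,\infty)\to M_0,\qquad(y,a)\mapsto\exp(y)\exp((\log a)h).m_0 \]
intertwines the action of $\exp(y)\exp((\log a)h)$ with the map
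$z\mapsto az+(y,0)$. These maps act transitively and have positive scalar
differentials. So $K$ is constant in these coordinates (cf.\ \cite{No79}), and
$X_h$ is the generator of the dilations. (For $x\in\g_{-1}$ one replaces
$\log a$ by $-\log a$ and obtains its negative.) This proves (E1) and (E2).

For (E3), note that $\dim\pi(\g_1)\geq d-1\geq2$. By analyticity,
$\dim\pi(\g_1^n)\geq2$ for all $n$ in a dense subset of $W^N$. For such an $n$,
(P1) gives $x'\in\g_1$ with $\pi((x')^n)\notin\pm C$. Since $K$ does not depend
on the proper frame, \eqref{eq:timelike} also holds with $x'$ in place of $x$.
Hence $\pi(h^n)\in K$ for all $n\in W^N$, and Lemma~\ref{lem:span}(b), applied
to $\mu\in K^\star$, gives $\pi(h^n)\in K^\circ$.
\end{proof}

\section{The exceptional case}
\label{sec:4}

We now assume that (S) fails, so that $X_x(m)\in\pm C_m$ for all $m\in W$ and
$x\in\g_1\cup\g_{-1}$. The base point $m_0\in W$ is arbitrary.

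\begin{lem}\label{lem:small}
The spaces $\g_{\pm1}$ are spanned by single elements $x_\pm$ with the following
properties:
\begin{itemize}
\item[\rm(a)] $\exp(rx_+)W^N\subseteq W^N$ and $\exp(-rx_-)W^N\subseteq W^N$ for
$r\geq0$.
\item[\rm(b)] $0\neq\pi(x_\pm^g)\in\Lambda$ for all $g\in G$.
\item[\rm(c)] If $\dim\fn=4$, then $\fn=\fs\oplus\R\zeta$, where
$\fs=[\fn,\fn]\cong\fsl_2(\R)$ and $\zeta$ is central in $\fn$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $x,y\in\g_1$ are linearly independent. By (P1), $X_y=\phi X_x$ on
the non-empty open subset of $W$ where $X_x\neq0$, and $[x,y]=0$ gives
$X_x\phi=0$. The function $\phi$ is not locally constant, because no non-zero
$X_z$ vanishes on an open set. At a point $m$ with $d\phi(m)\neq0$, the vector
field $X_{y-\phi(m)x}$ has a zero with linearization
$X_x(m)\otimes d\phi(m)$. This operator is non-zero, has square zero, and
generates automorphisms of $C_m$, contradicting (P2). The same applies to
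$\g_{-1}$. As $\dim\fn\geq d\geq3$, we get $\g_{\pm1}=\R x_\pm\neq\{0\}$ and
\[ \fn=\spann\{h,x_+,x_-,z\},\qquad z:=[x_+,x_-]. \]

If $X_{x_+}(m)=0$ for some $m\in M$, then $\dim\fn=4$ and
$T_m(N.m)\cong\fn/\R x_+$. On this space, $\ad x_+$ induces a non-zero operator
with square zero. This contradicts (P2) for the cone $C_m\cap T_m(N.m)$. So
$X_{x_+}$, and likewise $X_{x_-}$, has no zeros. As $W$ is connected, we can
choose the signs of $x_\pm$ such that $X_{x_\pm}(m)\in C_m$ for all $m\in W$.

(a) follows from \eqref{eq:line}. For the same reason,
$\exp(rx_+).W\subseteq W$ and $\exp(-rx_-).W\subseteq W$ for $r\geq0$.

(b) By (BW), the operators $U(\exp rx_+)$ and $U(\exp(-rx_-))$, $r\geq0$, map
$\sV$ into itself. We use the converse of Borchers' theorem
(\cite[Thm.~3.17]{Lo08}): if $[h,y]=\pm y$ and
$U(\exp(\pm ry))\sV\subseteq\sV$ for $r\geq0$, then
$-\ie\,\partial U(y)\geq0$. So $-\ie\,\partial U(x_\pm^g)\geq0$ for all
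$g\in G$, and these elements are thermal.

(c) Here $z\neq0$, and the Jacobi identity gives $[z,x_\pm]=\pm cx_\pm$ for some
$c\in\R$. If $c=0$, then $x_+^{\exp(rx_-)g}=x_+^g+rz^g$ for all $r$. By (b) and
$\Lambda\subseteq C$, this forces $\pi(z^g)=0$ for all $g$, i.e., $X_z=0$, a
contradiction. Hence $c\neq0$, and we take $\fs=\spann\{x_+,x_-,z\}$ and
$\zeta=h-z/c$.
\end{proof}

\begin{lem}\label{lem:corner}
There are $n\in\oline{W^N}$ and $s,t\in C^\star$ with
\[ s\big((\fn_0+\g_{-1})^n\big)=\{0\}=t\big((\fn_0+\g_1)^n\big),\qquad
   s(x_+^n)=t(x_-^n)=1. \]
Moreover, $\pi(h^n)=0$.
\end{lem}

\begin{proof}
Let $A_\pm$ be the closed set of those $n\in\oline{W^N}$ for which a non-zero
element of $C^\star$ vanishes on $(\fn_0+\g_{\mp1})^n$. We say that a conormal
$\mu$ of $N\setminus W^N$ at $n$ is {\it of type $\pm$} if
$\mu(x_\pm^n)\neq0$. We claim that then $n\in A_\pm$.

Let $\mu$ be of type $+$. By Proposition~\ref{prop:horizon}, it lies in
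$\pm\Gamma^\star$ and vanishes on $h^n+x_-^n=h^{n'}$, where
$n':=\exp(-x_-)n\in\oline{W^N}$. Proposition~\ref{prop:causal} gives
$n'\notin W^N$, so that $\pi(h^{n'})\in\partial C$. Choose
$0\neq\ell\in C^\star$ vanishing at this point. Both $\pi(h^n)$ and $\pi(x_-^n)$
lie in $C$, so $\ell$ vanishes on both. The function $g\mapsto\ell(x_-^g)$ is
non-negative and vanishes at $n$. Differentiating it gives
$\ell([x_+,x_-]^n)=0$. Thus $n\in A_+$. The other type is treated in the same
way.

Conormals of type $+$ exist. Otherwise Lemma~\ref{lem:a1}(b) would give
$\exp(\R x_+)W^N=W^N$, and $C$ would contain the line $\pi(h+\R x_+)$. So let
$n_1\in A_+$. As $C$ contains no line, there is a largest $r\geq0$ with
$n:=\exp(rx_-)n_1\in\oline{W^N}$. We have $n\in A_+$, since $\exp(\R x_-)$
normalizes $\fn_0+\g_{-1}$. If there were no conormals of type $-$ near $n$,
then $W^N$ and its closure would be locally invariant near $n$ under left
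multiplication with $\exp(\R x_-)$, again by Lemma~\ref{lem:a1}(b). This
contradicts the maximality of $r$. Hence $n\in A_+\cap A_-$, and we obtain $s$
and $t$ after normalization.

By Lemma~\ref{lem:small} and \eqref{eq:line}, the vectors $u_0:=\pi(x_+^n)$,
$u_1:=\pi(x_+^n+h^n)$ and $v:=\pi(x_-^n)$ lie in $\Lambda$. So $(u_0,v,s,t)$ and
$(u_1,v,s,t)$ are frames with the same non-empty set $Z_+$. By
Proposition~\ref{prop:boost}, both boosts lie in the Lie algebra of the closed
group of linear maps preserving $\oline{Z_+}$. So does their difference
$\pi(h^n)\otimes s$. For $z\in Z_+$ we thus get $z+\R\pi(h^n)\subseteq C$, and
therefore $\pi(h^n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} if {\rm(S)} fails]
Let $n$ be as in Lemma~\ref{lem:corner} and $m_1:=n.m_0$. Then $X_h(m_1)=0$.
Consequently $\dim\fn=4$, $d=3$, and the stabilizer algebra of $m_1$ in $\fn$ is
$\R h$. We write $h=h_0+\zeta$ with $h_0\in\fs$, as in
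Lemma~\ref{lem:small}(c).

The closed convex cone $C_\fs$ generated by $\Ad(N)x_+$ is one of the two
invariant Lorentz cones in $\fs$, and it is $\Ad(G)$-invariant. By
Lemma~\ref{lem:small}(b),
\[ K_m:=\{X_y(m)\colon y\in C_\fs\}\subseteq C_m \]
is a $G$-invariant field of Lorentz cones in the tangent spaces of the
$N$-orbits, and $x_-\in C_\fs$.

Let $\fn$ act on anti-de Sitter space
$\SL_2(\R)\subseteq M_2(\R)\cong\R^{2,2}$, the ideal $\fs$ by left translations
and $\exp(r\zeta)$ by right translation with $\exp(-rh_0)$. The stabilizer
algebra of the identity matrix is $\R h$. So $M_0$ is locally isomorphic to this
$\fn$-space, and $K$ corresponds to the light cones of the form $\det$. The map
$a\mapsto[a:1]$ embeds $\SL_2(\R)$ conformally into $\Ein^3$, and $h$ acts on
$M_2(\R)$ by $a\mapsto[h_0,a]$, with eigenvalues $1,-1,0,0$. This proves (E1)
and (E2).

After a positive rescaling of $x_-$, we may assume that
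\[ \alpha x_++\beta x_-+\gamma h_0=
   \begin{pmatrix}\gamma/2&\alpha\\-\beta&-\gamma/2\end{pmatrix},\qquad
   C_\fs=\{\alpha,\beta\geq0,\ 4\alpha\beta\geq\gamma^2\}. \]
For $gn\in W^N$, write $h^g=\zeta+\alpha x_++\beta x_-+\gamma h_0$, so that
$\gamma^2=1+4\alpha\beta$. As $\pi(h^{gn})\in C^\circ$, the numbers
$\alpha=s(h^{gn})$ and $\beta=t(h^{gn})$ are positive. Thus $|\gamma|>1$. Since
$W^N$ is connected and has $n$ in its closure, where $\gamma=1$, we get
$\gamma>1$. Now
\[ h^g-h=\alpha x_++\beta x_-+(\gamma-1)h_0\in C_\fs^\circ,
   \quad\mbox{because}\quad4\alpha\beta-(\gamma-1)^2=2(\gamma-1)>0. \]
As $X_h(m_1)=0$, this means that $X_h(g.m_1)\in K_{g.m_1}^\circ$, which is (E3).
\end{proof}

\section{Existence and classification}
\label{sec:5}

\subsection{Pulling back the free massless field}

We use the following known facts. The free massless scalar field on
$\R^{1,d-1}$, $d\geq3$, extends to a net of von Neumann algebras $\cR(\cO)$ on
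$\widetilde{\Ein}{}^d$. This net is covariant under a unitary representation
$U_0$ of the simply connected covering of $\SO_{2,d}(\R)_e$, and algebras of
spacelike separated regions commute. The invariant vacuum vector $\Omega$ is
cyclic for all non-empty open sets. For the open forward light cone
$D\subseteq\R^{1,d-1}\subseteq\widetilde{\Ein}{}^d$, it is also separating, and
the modular group is implemented by the dilations
(\cite{HL82}, \cite[Prop.~1.10, Thm.~2.3]{BGL93}). The modular conjugation $J_0$
of $D$ implements the involution $\ee^{\pi\ie\ad k}$ defined by their generator
$k$ (\cite[Thm.~3.1]{MN24}).

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Write $d=\dim M$, and let $\delta$ and $\rho$ be as in \eqref{eq:dev}. By (E2),
we may assume that $\rho(h)=k$. In $\Ein^d$, the set where the vector field of
$k$ is timelike and future directed is the forward light cone. By (E3), and
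since $W$ is connected, we may compose $\delta$ with a deck transformation to
achieve $\delta(W)\subseteq D$.

We integrate $\rho$ to $G$ and put $U:=U_0\circ\rho$ and $U(\tau_h):=J_0$. This
is an antiunitary representation of $G_{\tau_h}$ with $\partial U(h)\neq0$.
Define
\[ \sH(\cO):=\oline{\{a\Omega\colon a=a^*\in\cR(\delta(\cO))\}}. \]
Then (Iso), (Cov) and (RS) hold, because $\delta$ is open and equivariant. The
subspace $\sH(W)$ is cyclic, contained in the standard subspace $\sV$ of $D$,
and invariant under its modular group. Hence $\sH(W)=\sV$ by
\cite[Prop.~3.10]{Lo08}. Finally, let $m_j\to m$ from a direction outside
$\pm C_m\supseteq\pm K_m$. For large $j$, the points $\delta(m_j)$ and
$\delta(m)$ are spacelike separated, so that (Loc) holds.
\end{proof}

\begin{cor}\label{cor:vn}
Theorems~{\rm\ref{thm:main}} and~{\rm\ref{thm:exist}} remain true for isotone
covariant nets of von Neumann algebras $\mathcal M(\cO)$ with an invariant vector
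$\Omega$, if {\rm(RS)} means that $\Omega$ is cyclic, {\rm(BW)} that
$(\mathcal M(W),\Omega)$ has the modular objects $\Delta$ and $J$, and
{\rm(Loc)} refers to commuting algebras.
\end{cor}

\begin{proof}
For such a net, the closures of $\{a\Omega\colon a=a^*\in\mathcal M(\cO)\}$ form
a local net of real subspaces. Conversely, put
$\mathcal M(\cO):=\cR(\delta(\cO))$ in the preceding proof. The subalgebra
$\mathcal M(W)\subseteq\cR(D)$ is invariant under the modular group and has
$\Omega$ as a cyclic vector, so it equals $\cR(D)$ by Takesaki's theorem.
\end{proof}

\subsection{The Lie algebras of local nets}

The generator $k$ of the dilations defines the grading
\[ \so_{2,d}(\R)\cong E\oplus\big(\so(E)\oplus\R k\big)\oplus E,
   \qquad E:=\R^{1,d-1}. \]
For $x,x'$ in one copy of $E$ and $y$ in the other, $[[x,y],x']$ is a fixed
non-zero multiple of
\begin{equation}\label{eq:triple}
(x,y)x'+(x',y)x-(x,x')y.
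\end{equation}
We write $\heis_{2r+1}$ for the Heisenberg algebra of dimension $2r+1$.

\begin{thm}[Classification Theorem]\label{thm:list}
Suppose that $N$ is transitive, $d\geq3$, and $M$ carries a local net. Then $\g$
embeds into $\so_{2,d}(\R)$ with $h=k$, and $\g_{\pm1}$ become subspaces
$E_{\pm1}\subseteq E$. Either $d=3$, $\fn\cong\gl_2(\R)$ and $M$ is locally
anti-de Sitter space, or, after possibly exchanging the two indices, we have
$E_{-1}\subseteq E_1$ and $\fn$ is given by the following table.
\[
\begin{array}{l|c|c|c}
E_1&E_{-1}=\{0\}&E_{-1}\mbox{ a null line}&E_{-1}=E_1\\ \hline
E&\R^d\rtimes\R&\heis_{2d-3}\rtimes\gl_2(\R)&\so_{2,d}(\R)\\
\mbox{spacelike hyperplane}&\R^{d-1}\rtimes\R&-&\so_{1,d}(\R)\\
\mbox{timelike hyperplane}&\R^{d-1}\rtimes\R&\heis_{2d-5}\rtimes\gl_2(\R)&
\so_{2,d-1}(\R)\\
\mbox{null hyperplane}&\R^{d-1}\rtimes\R&\heis_{2d-3}\rtimes\aff(\R)&
\R^{1,d-1}\rtimes\so_{1,d-1}(\R)
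\end{array}
\]
All these cases occur.
\end{thm}

\begin{proof}
The homomorphism $\rho$ from Theorem~\ref{thm:main} is injective, because
$x\mapsto X_x$ is injective. If (S) fails, we are in the case of
Section~\ref{sec:4}. Otherwise, Proposition~\ref{prop:open} allows us to assume
that $\dim E_1\geq d-1\geq2$. Then $E_1$ contains a non-isotropic vector $x$, and
\eqref{eq:triple} with $x'=x$ gives $E_{-1}\subseteq E_1$. For the same reason,
either $E_1\subseteq E_{-1}$, or $E_{-1}$ is isotropic and thus of dimension at
most $1$. Conversely, \eqref{eq:triple} shows that every such pair defines a
subalgebra.

To identify it, write $\R^{2,d}=\R a\oplus E\oplus\R b$ with isotropic vectors
$a,b$, and $\so_{2,d}(\R)=\bigwedge^2\R^{2,d}$. Then
\[ \fn=\R\,a\wedge b+a\wedge E_1+b\wedge E_{-1}+E_1\wedge E_{-1}. \]
For $E_{-1}=E_1$, this is $\bigwedge^2(\R a+E_1+\R b)$, which gives the last
column. For a null line $E_{-1}=\R c$, the Heisenberg ideal is spanned by
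$a\wedge c$ and the elements $a\wedge y$, $c\wedge y$ with
$y\in E_1\cap c^\perp$. The quotient is $\gl_2(\R)$ if $E_1\not\subseteq c^\perp$
and $\aff(\R)$ otherwise.

In each case of the table, $\R h+\g_1$ has an open orbit through some point of
the forward light cone. The simply connected covering of the $N$-orbit through
this point is of Einstein type, and Theorem~\ref{thm:exist} applies. It also
applies to the covering of the $\gl_2(\R)$-space $\SL_2(\R)$ from
Section~\ref{sec:4}.
\end{proof}

In particular, if $\fn$ is neither solvable nor reductive, then it is the
Poincar\'e algebra or one of the two algebras $\heis\rtimes\gl_2(\R)$. For
locality in the sense of (Loc), this settles the question on mixed groups in
\cite[\S6]{BN25} when $N$ is transitive and $d\geq3$.

\begin{cor}
Let $\g$ be simple and $d=\dim M\geq3$. If $M$ carries a local net, for some
invariant causal structure and some wedge region, then $\g$ is $\so_{1,d}(\R)$,
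$\so_{2,d-1}(\R)$ or $\so_{2,d}(\R)$. Accordingly, $M$ is locally de Sitter
space, anti-de Sitter space or the Einstein universe.
\end{cor}

\begin{proof}
Here $\fn=\g$, and the three algebras are the only simple ones in the table.
Their open orbits in $\Ein^d$ are locally the three spaces listed.
\end{proof}

The next corollary concerns nets on the group itself, which is the setting of
\cite{BN25}.

\begin{cor}
If $M=G$, with a left invariant causal structure, carries a local net, then
$\g_1=\{0\}$ or $\g_{-1}=\{0\}$. Conversely, the solvable group
$\R^{d-1}\rtimes\R_+$, $d\geq3$, carries a local net for every Lorentz cone
containing $h$ in its interior.
\end{cor}

\begin{proof}
We have $d=\dim\fn$, and the first assertion is trivial for $d\leq2$. For
$d\geq3$, (S) holds because stabilizers are trivial (Lemma~\ref{lem:corner}).
So $\fn=\R h+\g_1$ or $\fn=\R h+\g_{-1}$ by Proposition~\ref{prop:open}. For the
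converse, the coordinates at the end of Section~\ref{sec:3} show that the space
is of Einstein type.
\end{proof}

So (Loc), in contrast to locality for complementary wedges, does not require
$-h\in\Ad(G)h$.

\begin{ex}
Let $G=\R^d\rtimes\R_+$ act on $M=\R^d$, $d\geq3$, by translations and
dilations, and let $C$ be any pointed generating closed convex cone. Then
$W=C^\circ$, and (E3) forces $K=C$. A local net therefore exists if and only if
$C$ is a Lorentz cone.
\end{ex}

\section{Perspectives and open problems}
\label{sec:6}

\begin{prob}
If $N$ is not transitive, Theorem~\ref{thm:main} determines the geometry along
the $N$-orbits. Which transversal geometries are compatible with (RS) and (Loc)?
Basic examples are the products of $\R^{1,d-1}$ with Riemannian homogeneous
spaces.
\end{prob}

\begin{prob}
Our proof uses that (BW) holds for a whole wedge region, since this is what
makes $\Lambda$ reach the boundary of $C$. If (BW) is only assumed for a smaller
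open set, does $M_0$ still carry an invariant conformally flat Lorentzian
structure?
\end{prob}

\begin{prob}
On the spaces excluded by Theorem~\ref{thm:main}, nets can still have commuting
pairs of points, for instance in complementary wedges. What are the possible
sets $S$ and commutator cones $Z$ for the nets constructed in
\cite{FNO25,BN25}?
\end{prob}

\appendix

\section{Conormals and analytic wave front sets}
\label{app:a}

Let $A$ be a closed subset of a manifold. A {\it conormal} of $A$ at $y\in A$ is
a non-zero covector $d\phi(y)$, where $\phi$ is a real $C^2$-function such that
$\phi|_A$ has a local maximum at $y$. We say that closed sets $A_j$
{\it approximate $A$ at $y$} if $y$ is a limit of points $y_j\in A_j$, and all
cluster points of all sequences $y_j'\in A_j$ lie in $A$. We write $\WF_A(f)$
for the analytic wave front set of a function $f$ on an analytic manifold.

\begin{lem}\label{lem:a1}
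The following assertions hold:
\begin{itemize}
\item[\rm(a)] For a continuous function $f$, every conormal of $\supp f$ lies in
$\WF_A(f)$.
\item[\rm(b)] Suppose that, in an open set $\cV$, all conormals of $A$
annihilate a smooth vector field. Then every integral curve in $\cV$ that meets
$A$ is contained in $A$.
\item[\rm(c)] If the $A_j$ approximate $A$ at $y$, then every conormal of $A$ at
$y$ is a limit of conormals of $A_j$ at points tending to $y$.
\end{itemize}
\end{lem}

\begin{proof}
(a) is the microlocal Holmgren theorem \cite[Thm.~8.5.6]{Ho90}, and (b) is the
theorem of Bony and Brezis \cite[Thm.~8.5.11]{Ho90}. For (c), subtract
$|x-y|^2$ from $\phi$ in a chart, to make the maximum strict. The maxima of the
new function on the intersections of $A_j$ with a small closed ball around $y$
are then attained at points tending to $y$.
\end{proof}

The set $\WF_A(f)$ is conic, depends only on the germs of $f$, and is invariant
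under analytic changes of coordinates. Moreover,
$\WF_A(\Im f)\subseteq\WF_A(f)\cup-\WF_A(f)$. We use the following criterion
(\cite[\S6]{Sj82}, \cite[\S9.6]{Ho90}). For a bounded function $f$ with compact
support in $\R^n$, we have $(x_0,\mu_0)\notin\WF_A(f)$ if
\begin{equation}\label{eq:fbi}
\int f(w)\,\ee^{-\ie\lambda\mu\cdot w-\lambda(w-x)^2/2}\,dw
\end{equation}
decays exponentially as $\lambda\to\infty$, uniformly for $(x,\mu)$ near
$(x_0,\mu_0)$. For complex $w$, the exponential factor has the modulus
$\ee^{\lambda\psi(w)}$, where
\[ \psi(w)=\mu\cdot\Im w+\tfrac12|\Im w|^2-\tfrac12|\Re w-x|^2. \]
It therefore suffices to deform the domain of integration into a compact chain
on which $\psi<0$ for $(x,\mu)=(x_0,\mu_0)$. In the next two lemmas, $y$ is a
real parameter in a compact neighborhood of $y_0$.

\begin{lem}\label{lem:a2}
Let $\Phi(t,y)$ be continuous for $|\Re t|\leq\eps$ and $0\leq\Im t\leq\eps$,
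and holomorphic in $t$ in the interior. Then every $\mu\in\WF_A(\Phi)$ over
$(0,y_0)$ satisfies $\mu(\partial_t)\geq0$.
\end{lem}

\begin{proof}
Suppose that $\mu(\partial_t)<0$, and put
$c:=\min(\eps/2,|\mu(\partial_t)|)$. Cut off $\Phi$ to $|t|\leq\eps$, and
replace $[-\eps,\eps]$ in \eqref{eq:fbi} by the other three sides of the
rectangle of height $c$. On the upper side $\psi\leq-c^2/2$, and on the vertical
sides $\psi\leq(c^2-\eps^2)/2<0$.
\end{proof}

\begin{lem}\label{lem:a3}
Let $L\geq10$ and $s_0,t_0>0$. Let $\Phi(s,t,y)$ be continuous for $s,t$ in a
closed upper half disc of radius larger than $\ee^L\max(s_0,t_0)$, and
holomorphic in each of $s$ and $t$ on the open half disc. Suppose that $\Phi$ is
real for all real $s,t$ with
\[ st<0\qquad\mbox{and}\qquad|s|/s_0,\ |t|/t_0\in[\ee^{-L},\ee^L]. \]
Then every $\mu\in\WF_A(\Im\Phi)$ over $(s_0,t_0,y_0)$ satisfies
\[ |\mu_a-\mu_b|\leq\frac{2\pi}{L}\big(|\mu_a|+|\mu_b|\big),\qquad
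   \mbox{where }\mu_a:=s_0\mu(\partial_s),\ \ \mu_b:=t_0\mu(\partial_t). \]
\end{lem}

\begin{proof}
The inequality is invariant under $\mu\mapsto-\mu$. So it suffices to show that
a covector $\mu$ violating it is not in $\WF_A(\Phi)$. After rescaling $\mu$,
and possibly exchanging $s$ and $t$, we have $\mu_a-\mu_b=2\pi$ and
$|\mu_a|+|\mu_b|<L$.

We use the coordinates $s=s_0\ee^a$, $t=t_0\ee^b$, cut off $\Phi$ to
$(a,b)\in[-L,L]^2$, and consider \eqref{eq:fbi} at $x=(0,0,y_0)$. First we shift
the $b$-integral to $[-L,L]+\ie\pi$. There $t$ is negative, so that $\Phi$ is
real for $a\in[-L,L]$. It therefore coincides with
$\oline{\Phi(\oline s,t,y)}$, which is holomorphic for $-\pi<\Im a<0$. This
allows us to shift the $a$-integral to $[-L,L]-\ie\pi$. On the resulting square,
\[ \psi\leq\pi(\mu_b-\mu_a)+\pi^2=-\pi^2. \]
On the pieces added at the ends of the two intervals, $|\Re a|=L$ or
$|\Re b|=L$, and hence $\psi\leq\pi L+\pi^2-L^2/2<0$.
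\end{proof}

\begin{thebibliography}{MMMMM}

\bibitem[Ar63]{Ar63} Araki, H., {\it A generalization of Borchers theorem},
Helv. Phys. Acta {\bf 36} (1963), 132--139

\bibitem[BN25]{BN25} Belti\c t\u a, D., and K.-H. Neeb,
{\it Crowned Lie groups and nets of real subspaces}, arXiv:2506.16422

\bibitem[Bo61]{Bo61} Borchers, H.-J., {\it \"Uber die Vollst\"andigkeit
lorentzinvarianter Felder in einer zeitartigen R\"ohre},
Nuovo Cimento {\bf 19} (1961), 787--793

\bibitem[Bo92]{Bo92} Borchers, H.-J., {\it The CPT-theorem in two-dimensional
theories of local observables}, Comm. Math. Phys. {\bf 143} (1992), 315--332

\bibitem[BB85]{BB85} Borchers, H.-J., and D. Buchholz, {\it The energy-momentum
spectrum in local field theories with broken Lorentz-symmetry},
Comm. Math. Phys. {\bf 97} (1985), 169--185

\bibitem[BE02]{BE02} Bros, J., and H. Epstein, {\it Microcausality and
energy-positivity in all frames imply Lorentz invariance of dispersion laws},
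Phys. Rev. D {\bf 65} (2002), 085023; arXiv:hep-th/0204118

\bibitem[BGL93]{BGL93} Brunetti, R., D. Guido, and R. Longo, {\it Modular
structure and duality in conformal quantum field theory},
Comm. Math. Phys. {\bf 156} (1993), 201--219

\bibitem[FN\'O25]{FNO25} Frahm, J., K.-H. Neeb, and G. \'Olafsson, {\it Nets of
standard subspaces on non-compactly causal symmetric spaces}, in ``Symmetry in
Geometry and Analysis,'' Vol.~2, Birkh\"auser, 2025, 115--195

\bibitem[HL82]{HL82} Hislop, P. D., and R. Longo, {\it Modular structure of the
local algebras associated with the free massless scalar field theory},
Comm. Math. Phys. {\bf 84} (1982), 71--85

\bibitem[H\"o90]{Ho90} H\"ormander, L., ``The Analysis of Linear Partial
Differential Operators I,'' 2nd ed., Springer, 1990

\bibitem[KW91]{KW91} Kay, B. S., and R. M. Wald, {\it Theorems on the uniqueness
and thermal properties of stationary, nonsingular, quasifree states on
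spacetimes with a bifurcate Killing horizon},
Phys. Rep. {\bf 207} (1991), 49--136

\bibitem[Lo08]{Lo08} Longo, R., {\it Real Hilbert subspaces, modular theory,
$\SL(2,\R)$ and CFT}, in ``Von Neumann Algebras in Sibiu,'' Theta, Bucharest,
2008, 33--91

\bibitem[MN21]{MN21} Morinelli, V., and K.-H. Neeb, {\it Covariant homogeneous
nets of standard subspaces}, Comm. Math. Phys. {\bf 386} (2021), 305--358

\bibitem[MN24]{MN24} Morinelli, V., and K.-H. Neeb, {\it From local nets to
Euler elements}, Adv. Math. {\bf 458} (2024), 109960

\bibitem[MN\'O26]{MNO26} Morinelli, V., K.-H. Neeb, and G. \'Olafsson,
{\it Orthogonal pairs of Euler elements II: Geometric Bisognano--Wichmann and
Spin--Statistics Theorems}, arXiv:2603.26390

\bibitem[Ne25]{Ne25} Neeb, K.-H., {\it Nets of real subspaces on homogeneous
spaces and Algebraic Quantum Field Theory}, arXiv:2511.09360

\bibitem[N\'O21]{NO21} Neeb, K.-H., and G. \'Olafsson, {\it Nets of standard
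subspaces on Lie groups}, Adv. Math. {\bf 384} (2021), 107715

\bibitem[No79]{No79} Nomizu, K., {\it Left-invariant Lorentz metrics on Lie
groups}, Osaka J. Math. {\bf 16} (1979), 143--150

\bibitem[Sj82]{Sj82} Sj\"ostrand, J., ``Singularit\'es analytiques
microlocales,'' Ast\'erisque {\bf 95}, 1982

\bibitem[So24]{So24} Sorce, J., {\it Analyticity and the Unruh effect: a study
of local modular flow}, arXiv:2403.18937

\bibitem[SVW02]{SVW02} Strohmaier, A., R. Verch, and M. Wollenberg,
{\it Microlocal analysis of quantum fields on curved space-times: Analytic wave
front sets and Reeh--Schlieder theorems},
J. Math. Phys. {\bf 43} (2002), 5514--5530

\bibitem[SW23]{SW23} Strohmaier, A., and E. Witten, {\it Analytic states in
quantum field theory on curved spacetimes}, arXiv:2302.02709

\end{thebibliography}
\end{document}
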